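# Quadrupole moments and gyromagnetic factors of charged rotating black holes in any dimension, exactly in the charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the charged Myers–Perry black hole of Einstein–Maxwell theory to second order in the spins. The solution holds in any dimension $d+1\ge4$, for independent spins and any subextremal charge, and to all orders in Newton's constant. Its mass, stress and electric quadrupoles are Gauss hypergeometric functions of the charge-to-mass ratio, and they fix the graviton and photon emission amplitudes at quadrupole order. The mass and electric quadrupole coefficients diverge at extremality precisely in seven or more spacetime dimensions. We also obtain, by quadrature, the first spin correction to the gyromagnetic factors. In odd spacetime dimensions it raises their average strictly above $(d-1)/(d-2)$ at every nonzero subextremal charge.

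## 1 Introduction

In four dimensions the multipoles of a black hole (BH) are read from the Kerr–Newman solution. In higher dimensions the neutral rotating BH was found by Myers and Perry [1], but its charged version in Einstein–Maxwell theory is not known in closed form. Its multipoles, which are the couplings needed to describe it by scattering amplitudes, are therefore only partly known.

Gambino, Riccioni and Sanz Sanchis [2] computed the fields of a charged spinning source at first post-Minkowskian and dipole order, and identified the BH gyromagnetic factor
$$\mathfrak g_{\rm BH}=\frac{d-1}{d-2}.$$
They proposed the quadrupole order as the next step. At first order in spin the solution is known for any charge [3]. Higher multipoles are known for neutral BHs [4,5] and for a test Maxwell field [6].

Beyond these limits, numerical solutions [7] and small-charge expansions for equal spins in odd dimensions [8,9,10] show that the gyromagnetic factor departs from $\mathfrak g_{\rm BH}$. Equal spins in odd dimensions, however, produce no mass or electric quadrupole. The ultraspinning and large-dimension regimes were treated in [11]. To our knowledge, neither the quadrupoles nor the spin correction to the gyromagnetic factors have been derived at finite charge in a general dimension.

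In this work we compute both. Our main results are the solution (2.12), its quadrupoles (3.3), the gyromagnetic factors (3.9) and the inequality (4.2). We use Hartle's slow-rotation expansion and the standard decomposition in tensor harmonics [12]. The new step is to subtract a Kerr–Schild field for which the sources of all the remaining equations collapse to a single power of the radius.

**Conventions.** The signature is mostly positive. We set $n=d-2$, $\nu=2/n$ and $\lambda=\nu(\nu+1)$, and normalize the Lagrangian as $R-\frac{2+\nu}{4}F_{\mu\rho}F^{\mu\rho}$. The mass $m$, charge $Q$ and spins $S_i=J_i/m$ of [2] enter through
$$M=\frac{8\pi Gm}{(d-1)\Omega_{d-1}},\qquad \epsilon=\frac{q^2}{M^2}=\frac{(d-1)Q^2}{8\pi(d-2)Gm^2},\qquad a_i=\frac{d-1}{2}S_i ,$$
with $0<\epsilon<1$. Primes denote derivatives with respect to $x=r^n$, and
$$\sigma^2=M^2-q^2,\quad y=x-M,\quad \Delta=y^2-\sigma^2,\quad f=\Delta/x^2,$$
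$$N=Mx-q^2,\quad w=1/f-1,\quad z=x^{-\nu}.$$
The static horizon is at $x_+=M+\sigma$. We often use $N^2=\sigma^2x^2+q^2\Delta$ and $xy=\Delta+N$.

## 2 Metric and electromagnetic potential at second order in the spins

We look for a power series in the antisymmetric spin matrix $a$ that is asymptotically flat and regular on the future horizon. We require it to be $O(d)$-covariant and invariant under $(t,a,A)\to(-t,-a,-A)$.

**Field equations.** Write
$$ds^2=-V^2(dt+\omega)^2+V^{-\nu}\gamma_{ij}dx^idx^j,\qquad A=\chi(dt+\omega)+\mathsf A ,$$
and let $U=\ln V$, $\mathcal G=d\omega$, $\mathcal H=d\mathsf A+\chi\mathcal G$. The equations for $\omega$ and $\mathsf A$ are odd in $a$. The others, with contractions taken with $\gamma$, are
$$\begin{aligned}
\nabla^2U-V^{-2}(\partial\chi)^2&=S_U\equiv\tfrac14V^\nu(\nu\mathcal H_{ij}\mathcal H^{ij}-V^2\mathcal G_{ij}\mathcal G^{ij}),\\
V^2\nabla\!\cdot\!(V^{-2}\nabla\chi)&=S_\chi\equiv-\tfrac12V^{2+\nu}\mathcal G_{ij}\mathcal H^{ij},\\
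R_{ij}-\tfrac{2+\nu}{2}(\partial_iU\partial_jU-V^{-2}\partial_i\chi\partial_j\chi)&=\tau_{ij}\equiv\tfrac12\big(B_{ij}-\tfrac\nu4\gamma_{ij}B^k{}_k\big),
\end{aligned}\tag{2.1}$$
where $B_{ij}=V^\nu[(2+\nu)\mathcal H_{ik}\mathcal H_j{}^k-V^2\mathcal G_{ik}\mathcal G_j{}^k]$.

Let $\hat g$ and $D$ be the metric and connection of the unit sphere $S^{d-1}$, and let $K=\sum_ia_i\mu_i^2d\phi_i$, where $\mu_i$ are the direction cosines. Through first order the solution is [3]
$$V^2=f,\qquad \chi=\frac qx,\qquad \gamma=\Delta^{1/n}\Big(\frac{dx^2}{n^2\Delta}+\hat g\Big),$$
$$\omega=wK,\qquad \mathcal H=q\Big(\frac{dx\wedge K}{\Delta}-\frac{dK}{x}\Big).$$
On this background $\Delta^{1/n}\nabla^2=n^2\partial_x\Delta\partial_x+D^2$.

**Sources.** Define $s_0=\frac2d\sum_i a_i^2$ and $Y=|K|^2-s_0$, so that $D^2Y=-n^2\lambda Y$. Then
$$\begin{aligned}
s&\equiv\sum_ia_i^2(d\mu_i^2+\mu_i^2d\phi_i^2)=(s_0+Y)\hat g+\tfrac12DDY,\\
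K_AK_B&=\Big(\frac{s_0}{n+1}+\nu Y\Big)\hat g_{AB}+\frac\nu4D_AD_BY+T_{AB}.
\end{aligned}$$
The second line defines $T$, which is transverse and traceless and obeys $D^2T=-2(n+1)T$. By covariance, the second-order fields contain only the harmonics $s_0$, $Y$ and $T$.

Using $(dK)_{AB}K^B=D_AY$ and $(dK)_{AC}(dK)_B{}^C=4(s_{AB}-K_AK_B)$, we find
$$\begin{aligned}
\tau_{AB}&=\frac z2\Big[n^2(P_1-\nu^2P_2)T+\Big(\frac{P_1}{\nu}+(2-\nu)P_2\Big)(DDY+2Y\hat g)+\frac{2(n-1)P_2-nP_1}{n+1}s_0\hat g\Big]_{AB},\\
\tau_{xA}&=\frac{z}{2x\Delta}\big[2Nw-(2+\nu)q^2\big]D_AY,\\
\frac{\Delta^{1/n}}{n^2}S_U&=z\Big(\frac{\nu q^2}{2\Delta}-\frac{2N^2}{\Delta^2}\Big)(s_0+Y)+\frac{\nu z}{2}\Big(\frac{\nu q^2}{x^2}-fw^2\Big)(s_0-\nu Y),\\
\frac{\Delta^{1/n}}{n^2}S_\chi&=\frac{qz}{x}\Big[\frac{2N}{\Delta}(s_0+Y)+\nu fw\,(s_0-\nu Y)\Big],
\end{aligned}\tag{2.2}$$
where
$$P_1=\frac{(2+\nu)q^2}{\Delta}-\frac{4N^2}{\Delta^2},\qquad P_2=\frac{(2+\nu)q^2}{x^2}-fw^2 .$$

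**Linearized operators.** For $\delta\gamma=\Delta^{1/n}[\eta\,dx^2/(n^2\Delta)+p_{AB}d\theta^Ad\theta^B]$, the Gauss–Codazzi equations give
$$\begin{aligned}
\delta R_{AB}&=\Big[\delta\hat R(p)-np+n\eta\hat g-\tfrac12DD\eta-\tfrac n2y({\rm tr}\,p-\eta)'\hat g-\tfrac{n^2}{2}(\Delta p')'\Big]_{AB},\\
\delta R_{xA}&=\tfrac12(D^Bp'_{AB}-D_A{\rm tr}\,p')+\frac{y}{2\Delta}D_A\eta .
\end{aligned}\tag{2.3}$$
Here $\delta\hat R(p)$ is the variation of the Ricci tensor of the sphere. It equals $np$ for $p=DDY$, $2(n+1)p$ for $p=T$, and $-\frac{n-1}{2}DD\varphi-\frac12\hat gD^2\varphi$ for $p=\varphi\hat g$.

The combination $\Xi=V^2-\chi^2+2M\chi/q-1$ vanishes on the background. The two scalar equations in (2.1) imply
$$\nabla^2\frac\Xi V-\frac{\Xi}{V^3}\big[(\partial V)^2-(\partial\chi)^2\big]=\Big(2V-\frac\Xi V\Big)S_U+\frac2V\Big(\frac Mq-\chi\Big)S_\chi .$$
Setting $\Xi=(q^2/x)(\Xi_2Y+\Xi_0s_0)$ and inserting (2.2), we obtain
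$$\Delta\Xi_2''-\lambda\Xi_2=\lambda x^{-\nu-1}(1-\nu f),\qquad \Xi_0''=\lambda x^{-\nu-3}.\tag{2.4}$$

**The Kerr–Schild seed.** With $\Pi=\prod_i(1+a_i^2/r^2)$ and $\Phi=1-\sum_ia_i^2\mu_i^2/(r^2+a_i^2)$, consider
$$ds^2_{\rm KS}=-dt^2+\frac{\Phi\,dr^2}{1-\mathfrak h/\Pi}+r^2\hat g+s+\frac{\mathfrak h}{\Pi\Phi}(dt-K)^2,\qquad A_{\rm KS}=\frac{q(dt-K)}{x\Pi\Phi},\tag{2.5}$$
$$\mathfrak h=\frac{2M}{x}-\frac{q^2}{x^2}(1+c_0s_0z).$$
This is the Myers–Perry metric with an $r$-dependent mass parameter. The usual ingoing coordinates bring it to Kerr–Schild form, which is regular on the horizon.

The null Kerr–Schild vector is an eigenvector of the field strength, so $\sqrt{-g}F^{\mu\rho}$ does not depend on $\mathfrak h$. For $\mathfrak h=2M/x$, $A_{\rm KS}$ is gauge equivalent to Wald's Killing potential [13]. Hence the seed solves Maxwell's equations exactly for any $\mathfrak h$.

Let $E=z(1+\nu w/2)$ and $E_0=z(w/\nu+c_0q^2/\Delta)$. The second-order terms of the seed are
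$$\begin{aligned}
\delta U&=\tfrac12(s_0E_0-zwY),\qquad \delta\chi=\frac{qz}{x}\Big(Y-\frac{s_0}{\nu}\Big),\\
\eta&=-EY-s_0\big[z(1+w)+(1-\tfrac\nu2)E_0\big],\\
p&=E\big(Y\hat g+\tfrac12DDY\big)+zwT+s_0\Big[z+\frac{\nu zw}{2+\nu}+\frac\nu2E_0\Big]\hat g .
\end{aligned}$$
They give $\Xi_2=-x^{-\nu-1}$ and $\Xi_0=(c_0+1/\nu)x^{-\nu-1}$. To the seed we add
$$\delta U=U_2Y,\qquad\delta\chi=\chi_2Y,\qquad \eta=h_1Y,\qquad p=h_2Y\hat g+\psi T.\tag{2.6}$$

**The reduced system.** Let $\mathcal L=\partial_x\Delta\partial_x-\lambda$. The substitution into (2.3) is carried out with the identities
$$\mathcal Lz=-z\Big[2\nu+\nu^2(1-f)-\frac{\nu q^2}{x^2}\Big],\qquad \mathcal L(zw)=-z\Big[P_1-\nu^2P_2+\nu(\nu+1)^2\frac{q^2}{x^2}\Big].$$
In the $s_0$ sector, the $AB$ equation and the second of (2.4) reduce to the same condition,
$$c_0=\frac{(\nu+1)(\nu-2)}{\nu(\nu+2)} .$$
For the other sectors define
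$$\varrho=x^{-\nu-2},\qquad\kappa=\frac{(\nu+1)^2(2-\nu)}{2\nu(\nu+2)}q^2,\qquad v=\frac{q\Delta}{x}U_2+N\chi_2 .$$
The $T$, $DDY$ and $Y\hat g$ parts of the $AB$ equation, the $xA$ equation and the first of (2.4) become, in this order,
$$\begin{aligned}
\mathcal L\psi&=\nu(\nu+1)^2q^2\varrho,\\
h_1+(n-1)h_2&=-2(\nu+2)\kappa\varrho,\\
\Delta h_2''+4yh_2'+(2-\lambda)h_2&=\nu(\nu+2)\kappa M\varrho',\\
(2+\nu)(NU_2/x+q\chi_2)&=yh_1-n\Delta h_2',\\
\Delta v''-\lambda v&=-\nu\kappa q\Delta\varrho' .
\end{aligned}\tag{2.7}$$
In the third line $h_1$ has been eliminated using the second.

The remaining equations follow from the contracted Bianchi identity. Let $\mathcal E_{xx}$ be the residual of the $xx$ equation.

- In the $Y$ sector, the angular part of the identity gives $\mathcal E_{xx}=0$. The radial part then gives a second combination of the scalar equations, which is independent of (2.4) because $\sigma\neq0$.
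- In the $s_0$ sector, Gauss's law and (2.4) give both scalar equations, and the identity makes $\Delta^2\mathcal E_{xx}$ constant. This expression is $x^{-\nu}$ times a rational function of $x$ and $\nu$, so the constant is zero.

**Solution.** The whole system is solved by one function,
$$Z(x)=-\frac{1}{(\nu+1)|q|^{2\nu+2}}\int_\sigma^M\frac{(\xi^2-\sigma^2)^\nu\,d\xi}{(y+\xi)^{\nu+1}} .\tag{2.8}$$
It is negative and analytic for $x\ge x_+$. Direct differentiation gives
$$\mathcal L\,\frac{(\xi^2-\sigma^2)^\nu}{(y+\xi)^{\nu+1}}=-(\nu+1)\,\partial_\xi\frac{(\xi^2-\sigma^2)^{\nu+1}}{(y+\xi)^{\nu+2}},$$
and therefore
$$\mathcal LZ=\varrho .\tag{2.9}$$
The operators in the third and fifth lines of (2.7), acting on $Z'$ and $\Delta Z'$, give $(\mathcal LZ)'$ and $\Delta(\mathcal LZ)'$ respectively. Hence $v=-\nu\kappa q\Delta Z'$ and
$$\psi=\nu(\nu+1)^2q^2Z,\qquad h_2=\nu(\nu+2)\kappa MZ',\qquad h_1=-(n-1)h_2-2(\nu+2)\kappa\varrho .\tag{2.10}$$
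The fourth line and the definition of $v$ are now algebraic equations for $U_2$ and $\chi_2$. Using (2.9) to remove $Z''$, we get
$$\begin{gathered}U_2=\kappa\Big(\frac{NX}{x}-\nu xZ'\Big),\qquad\chi_2=-\kappa qfX,\\
X=\nu Z'+\frac{2}{\sigma^2}\Big[(\nu+1)M(yZ'-\nu Z)-x^{-\nu-1}\Big].\end{gathered}\tag{2.11}$$
Altogether, up to $\mathcal O(a^3)$,
$$\begin{aligned}
ds^2&=ds^2_{\rm KS}+Y\Big[-2fU_2dt^2+(h_1-\nu U_2)\frac{dr^2}{f}+(h_2-\nu U_2)r^2\hat g\Big]+r^2\psi\,T,\\
A&=A_{\rm KS}+\chi_2Y\,dt .
\end{aligned}\tag{2.12}$$

**Regularity and uniqueness.** At $x_+$ we have $\chi_2=0$, and the fourth line of (2.7) gives $h_1-\nu U_2=2U_2$. These are the conditions for the terms added in (2.12) to be regular in ingoing coordinates.

Two solutions differ by a linear perturbation of the static BH. Its spherical part only shifts $M$ and $q$, by Birkhoff's theorem. The rest can be put in the gauge (2.6) and obeys the homogeneous form of (2.7).

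The regular homogeneous solutions are $\psi\propto\mathsf P$, $v\propto\Delta\mathsf P'$ and $h_2\propto\mathsf P'$, where $\mathsf P=P_\nu(y/\sigma)\sim x^\nu$ is a Legendre function. The first two are incompatible with asymptotic flatness. The third makes $NU_2/x+q\chi_2$ grow like $x^\nu$, so it is excluded too. Thus (2.12) is unique up to gauge.

## 3 Quadrupole moments and gyromagnetic factors

### 3.1 Quadrupole moments

In terms of the Euclidean radius $\rho^2=r^2+|K|^2$, define the mass, electric and stress quadrupole coefficients $\mathfrak m,\mathfrak e,\mathfrak s$ by the leading non-spherical terms
$$g_{tt}\supset\mathfrak m\,\frac{d\,M\,Y}{\rho^{d}},\qquad A_t\supset\mathfrak e\,\frac{d\,q\,Y}{2\rho^{d}},\qquad \frac{g_{AB}}{\rho^2}\supset\mathfrak s\,\frac{2M}{\rho^d}T_{AB}.\tag{3.1}$$
The seed contributes 1 to each. Introduce
$$\mathcal F_1={}_2F_1(\tfrac12,1;2\mathfrak g_{\rm BH};\epsilon),\qquad\mathcal F_3={}_2F_1(\tfrac32,1;2\mathfrak g_{\rm BH};\epsilon),$$
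and note that $2\mathfrak g_{\rm BH}=\nu+2$. At large $x$, the substitution $\xi^2=M^2-q^2t$ turns (2.8) into Euler's integral for $\mathcal F_1$. With the contiguous relation $(1-\epsilon)\mathcal F_3=2(\nu+1)-(2\nu+1)\mathcal F_1$, we find
$$x^{\nu+1}Z\to-\frac{\mathcal F_1}{2(\nu+1)^2M},\qquad x^{\nu+1}X\to-\frac{\mathcal F_3}{(\nu+1)M^2}.\tag{3.2}$$
Inserting these limits in (2.10)–(2.12) gives
$$\boxed{\begin{aligned}
\mathfrak e&=1+\frac{d-3}{2(d-1)}\,\epsilon\,\mathcal F_3,\\
\mathfrak m&=1+\frac{d-3}{2(d-1)}\,\epsilon\Big(\mathcal F_3+\frac{\mathcal F_1}{d-2}\Big),\\
\mathfrak s&=1-\frac{\epsilon\,\mathcal F_1}{2(d-2)} .
\end{aligned}}\tag{3.3}$$
Both hypergeometric series have positive coefficients. Hence $\mathfrak m>\mathfrak e>1>\mathfrak s$ for every $d\geq4$.

We can now translate (3.3) into emission amplitudes. At momentum transfer $k$, the spin-quadratic term in the tree-level source acts on $r^{-n}$ through $k_ik_j\to-\partial_i\partial_j$. Matching the resulting linearized fields to (3.1) gives, up to contact terms,
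$$\begin{aligned}
T^{00}&=m\Big[1-\frac{(d-1)\,[\,d(d-1)\mathfrak m-2\mathfrak s\,]}{8d(d-2)}|Sk|^2\Big],\\
T^{ij}&=-m\,\frac{(d-1)\mathfrak s}{4d}(Sk)^i(Sk)^j,\\
j^0&=Q\Big[1-\frac{(d-1)^2\mathfrak e}{8(d-2)}|Sk|^2\Big].
\end{aligned}\tag{3.4}$$
Since $\epsilon\propto1/G$, this charge dependence is not generated by the post-Minkowskian loops. It is fixed by regularity of the horizon and must be supplied in the effective couplings.

### 3.2 Gyromagnetic factors

The factor $\mathfrak g_i$ of the $i$-th plane is defined by $A_{\phi_i}\to-(\mathfrak g_i/\mathfrak g_{\rm BH})\,qa_i\mu_i^2/x$. Its first correction requires the fields at $\mathcal O(a^3)$, where only $g_{tA}$ and $A_A$ change. Two equations determine it. The first is Maxwell's equation projected on $\partial_{\phi_i}$. The second is the conservation of angular momentum,
$$\oint\Big[\sqrt{-g}\,g^{rr}g^{t\mu}\partial_rg_{\mu\phi_i}+n(2+\nu)q\,\mathcal DA_{\phi_i}\sqrt{\hat g}\Big]=-2(n+2)Ma_i\oint\mu_i^2\sqrt{\hat g}.\tag{3.5}$$
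Here $\mathcal D$ is the radial electric flux per unit solid angle, normalized to 1 for the static BH.

Let $\langle\cdot\rangle_i$ be the angular average with weight $\mu_i^2$. The averages we need are
$$Y_i=\langle Y\rangle_i=\frac{2(a_i^2-s_0)}{d+2},\qquad T_i=\Big\langle\frac{T(\partial_{\phi_i},K)}{a_i\mu_i^2}\Big\rangle_i=\frac{2s_0}{2+\nu}+\frac{1-3\nu}{2}Y_i .$$
In the terms with two angular derivatives, these are replaced by $-\nu Y_i$ for a scalar weight and by $+\nu T_i$ for the tensor perturbation. This follows from the identities for $dK$ given above (2.2).

The seed solves Maxwell's equation, but not (3.5). For the seed $\mathcal D=1+(1+\nu)zY+\mathcal O(a^4)$, and the left side of (3.5), divided by $a_i\oint\mu_i^2\sqrt{\hat g}$, equals
$$\Big\langle r^{n+1}\Pi\,(r^2+a_i^2)\,\partial_r\frac{\mathfrak h}{\Pi\Phi(r^2+a_i^2)}-\frac{n(2+\nu)q^2\mathcal D}{x\Pi\Phi}\Big\rangle_i=-2(n+2)M+n\mathcal J_i .$$
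Expanding to second order gives
$$\mathcal J_i=x^{-\nu-1}\big[\lambda q^2T_i-3\nu(2+\nu)\kappa Y_i\big].$$

Next we include the fields (2.6) and the unknown cubic corrections. Write the shift as $d\phi_i\to d\phi_i-W_idt$, and set
$$r^{n+3}\partial_rW_i=na_i\mathcal W_i,\qquad A_{\phi_i}=-qa_i\mu_i^2\beta_i .$$
The cubic terms of the seed itself are accounted for by $\mathcal J_i$. The two equations then read
$$\begin{gathered}
x^\nu\big[x^{-\nu}\Delta(1+Y_i\alpha_1-T_i\psi)\beta_i'\big]'-\nu(1-\nu Y_i\alpha_2+\nu T_i\psi)\beta_i=(1+Y_i\alpha_4)\frac{\mathcal W_i}{x^2},\\
(1+Y_i\alpha_3+T_i\psi)\mathcal W_i-(2+\nu)q^2(1+Y_i\alpha_4)\beta_i+\mathcal J_i=-2(1+\nu)M .
\end{gathered}\tag{3.6}$$
The $\alpha$'s are the coefficients of $Y$ in the relative variations of $\sqrt{-g}g^{rr}g^{AB}$, $\sqrt{-g}g^{AB}g^{CD}$, $\sqrt{-g}g^{rr}g^{tt}g_{AB}$ and $\mathcal D$:
$$\begin{aligned}
\alpha_1&=\nu U_2+\tfrac12[(n-1)h_2-h_1],&\alpha_2&=\nu U_2+\tfrac12[(n-3)h_2+h_1],\\
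\alpha_3&=-(2+\nu)U_2+\tfrac12[(n+3)h_2-h_1],&\alpha_4&=\tfrac12[(n+1)h_2-h_1]-2U_2-x^2\chi_2'/q .
\end{aligned}$$

At lowest order (3.6) is solved by $\beta_i=1/x$ and $\mathcal W_i=\mathcal W_0\equiv(2+\nu)q^2/x-2(1+\nu)M$. Linearizing about this solution and eliminating $\mathcal W_i$ gives
$$L\,\delta\beta_i=T_i\mathcal S_T+Y_i\mathcal S_Y,\qquad L=x^\nu\partial_xx^{-\nu}\Delta\partial_x-\nu-\frac{(2+\nu)q^2}{x^2},\tag{3.7}$$
with
$$\begin{aligned}
\mathcal S_T&=\frac{\lambda\psi}{x}-\frac{\Delta\psi'}{x^2}-\lambda q^2x^{-\nu-3},\\
\mathcal S_Y&=\frac{\Delta\alpha_1'+(\alpha_4-\alpha_1-\alpha_3)\mathcal W_0}{x^2}-\frac{\nu(\alpha_1+\nu\alpha_2)}{x}+\frac{(2+\nu)q^2\alpha_4}{x^3}+3\nu(2+\nu)\kappa x^{-\nu-3}.
\end{aligned}\tag{3.8}$$
Both sources are regular at $x_+$ and are $\mathcal O(x^{-\nu-2})$ at infinity.

Let $u$ be the solution of $Lu=0$ that is regular and positive at $x_+$. The undifferentiated term of $L$ is negative, so $u$ is positive and increasing. The exponents of $L$ at infinity are $\nu$ and $-1$, so we can normalize $u/x^\nu\to1$. It follows that (3.7) has a unique regular decaying solution. Green's identity gives the coefficient of its $1/x$ term:
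$$\boxed{\frac{\mathfrak g_i}{\mathfrak g_{\rm BH}}=1-\frac1{1+\nu}\int_{x_+}^\infty x^{-\nu}u\,(T_i\mathcal S_T+Y_i\mathcal S_Y)\,dx+\mathcal O(a^4).}\tag{3.9}$$

## 4 Particular cases

### 4.1 The Kerr–Newman solution in $3+1$ dimensions

For $d=3$ we have $c_0=\kappa=0$, and $T$ vanishes identically on $S^2$. Then (2.12) reduces to the seed, which is the Kerr–Newman solution. Equations (3.3) and (3.9) give $\mathfrak m=\mathfrak e=1$ and $\mathfrak g=2$, as they must.

### 4.2 The solution in $4+1$ dimensions

For $d=4$ the integral (2.8) is elementary. With $x_-=M-\sigma$,
$$Z=-\frac1{2q^4}\Big[2x_--\frac{q^2}{x}+2y\ln\Big(1-\frac{x_-}{x}\Big)\Big].$$
Setting $\zeta=\sqrt{1-\epsilon}$, the quadrupole coefficients are
$$\mathfrak m=1+\frac{(1-\zeta)(7+2\zeta)}{9(1+\zeta)},\qquad\mathfrak e=1+\frac{2(1-\zeta)}{3(1+\zeta)},\qquad\mathfrak s=1-\frac{(1-\zeta)(1+2\zeta)}{3(1+\zeta)} .$$
They tend to $16/9$, $5/3$ and $2/3$ at extremality.

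### 4.3 Small charge and the extremal limit

At $\mathcal O(\epsilon)$ there is an independent check in every dimension. The dilaton stress tensor is $\mathcal O(Q^4)$, so the exact Kaluza–Klein BH [14] has the Einstein–Maxwell metric at this order. For seed parameters $M_0,a_0$ and boost $\alpha$, that solution has
$$M=M_0\Big(1+\frac{n}{n+1}\sinh^2\alpha\Big),\qquad Ma=M_0a_0\cosh\alpha,\qquad\sinh^2\alpha\simeq\frac{n+1}{2n}\epsilon .$$
Its mass and stress quadrupoles are proportional to $Ma_0^2$ and $M_0a_0^2$. This gives $\mathfrak m\simeq1+\frac{(d-3)\epsilon}{2(d-2)}$ and $\mathfrak s\simeq1-\frac{\epsilon}{2(d-2)}$, in agreement with (3.3).

As $\epsilon\to1$, $\mathcal F_1$ tends to $2d/(d+2)$, so $\mathfrak s$ stays finite. The behaviour of $\mathcal F_3$ depends on the dimension:
$$\mathcal F_3\sim\begin{cases}\dfrac{2d}{6-d},&d\le5,\\[2mm] -\tfrac32\ln(1-\epsilon),&d=6,\\[1mm] \dfrac{2\,\Gamma(\nu+2)\Gamma(\frac12-\nu)}{\sqrt\pi}\,(1-\epsilon)^{-\frac{d-6}{2(d-2)}},&d\ge7 .\end{cases}\tag{4.1}$$
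Therefore $\mathfrak m$ and $\mathfrak e$ diverge at extremality if and only if $d+1\ge7$. In those dimensions the slow-rotation expansion is not uniform in the charge whenever $Y\neq0$.

This is in line with the instability of extremal higher-dimensional horizons under non-spherical deformations [15], and with the flattened near-extremal BHs of [11]. Equation (4.1) gives the threshold dimension, exponent and coefficient of the effect seen from infinity.

### 4.4 Gyromagnetic factor in odd spacetime dimensions

For even $d$ one has $\sum_iY_i=0$. The average $\bar{\mathfrak g}$ of the $\mathfrak g_i$ over the rotation planes then involves only $\mathcal S_T$. From (2.9) one verifies
$$\frac{2M}{\lambda q^2}\mathcal S_T=L\Big[\frac{\Delta Z'}{x}+(1+\nu)Z+\frac{\varrho}{1+\nu}\Big]-\frac{1+\nu}{x^2}\Big[x^{-\nu}-(1+\nu)(2+\nu)q^2Z\Big].$$
The argument of $L$ is regular at $x_+$ and decays faster than $1/x$, so it drops out of (3.9). We are left with
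$$\frac{\bar{\mathfrak g}}{\mathfrak g_{\rm BH}}-1=\frac{\lambda q^2s_0}{(2+\nu)M}\int_{x_+}^\infty\frac{u}{x^{\nu+2}}\Big[x^{-\nu}-(1+\nu)(2+\nu)q^2Z\Big]dx>0\tag{4.2}$$
at order $a^2$. The inequality holds because $u>0$ and $Z<0$. For equal spins it applies to each $\mathfrak g_i$ separately.

At small charge $u\to x^\nu$, and (4.2) becomes $\epsilon s_0/[2(d-1)r_+^2]$. For $d=4$ this agrees with the small-spin limit of Eq. (13) of [8], when that equation is normalized to reduce to the extremal Eq. (12) of the same paper.

## 5 Discussion

We have extended the description of charged rotating BHs in [2] from dipole to quadrupole order, and from first post-Minkowskian order to the full nonlinear dependence on mass and charge. At dipole order a single charge-independent Pauli coupling suffices. At quadrupole order the couplings (3.4) depend on $Q^2/(Gm^2)$ in every dimension above four. Moreover, (4.2) shows that in odd spacetime dimensions there is no nonzero subextremal charge at which $\mathfrak g_{\rm BH}$ survives the first spin correction in all planes.

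These results concern the coefficients of the expansion in spin, and we make no claim about its convergence. The quadrupoles are in closed form, whereas (3.9) involves one function $u$ defined by a linear ordinary differential equation. We have not included the Chern–Simons term, which in five dimensions already changes the first-order solution. It would be interesting to include it, and to find the finite-spin solutions that resolve the divergence (4.1).
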